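\documentclass{article}
\usepackage[T1]{fontenc}
\usepackage[shortlabels]{enumitem}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newtheorem{definition}{Definition}

\newcommand{\F}{\mathbb{F}_2}
\newcommand{\Sph}{\mathbb{S}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\tmf}{\mathit{tmf}}
\newcommand{\ko}{\mathit{ko}}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Sq}{Sq}

\title{The region of $E_5$-collapse for the mod 2 Moore spectrum}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A theorem of Mahowald, Burklund--Hahn--Senger and Chang says that the Adams spectral sequence of the mod 2 Moore spectrum collapses at $E_5$ above a line of slope $\frac15$. We determine the true boundary of this region up to an additive constant: in stem $n$ it is the curve $s=\frac16(n+\log_2n)$. The logarithm is forced by an infinite family of $d_5$-differentials. Above the line $s=\frac16(n+40)$, the spectral sequence collapses at $E_6$ and only $v_1$-periodic classes survive.
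\end{abstract}

\section{Introduction}
Let $C(2)$ be the \emph{mod 2 Moore spectrum}, and index its \emph{Adams spectral sequence} by stem $n$ and filtration $s$. By \cite{Adams}, the $E_2$-page is $v_1$-periodic above a line of slope $\frac15$. Mahowald \cite{Mah70} announced a description of the later pages in that range. Burklund, Hahn and Senger \cite{BHS} proved a version of it, and Chang \cite{Chang} obtained the full statement: for $n\ge25$ and $s\ge\frac15n+5$, one has $E_5=E_\infty$, and all surviving classes satisfy $s\ge\frac12n-1.5$.

The slope $\frac15$ comes from the class $g$, which is not nilpotent on $E_2$ but detects the nilpotent element $\bar\kappa$. On late pages one therefore expects the slope $\frac16$ of $v_2$. Thick subcategory arguments in the style of \cite{HPS} control neither the page nor the intercept. Our main result gives both.

\begin{theorem}\label{main}
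In stems $n\ge25$, the Adams spectral sequence of $C(2)$ has the following properties.
\begin{enumerate}[(1)]
\item $E_5=E_\infty$ for $s\ge\frac16(n+\log_2n+37)$.
\item $E_6=E_\infty$ for $s\ge\frac16(n+40)$.
\item $F^{\frac12n-1.5}\pi_nC(2)=F^{\frac16(n+40)}\pi_nC(2)$.
\end{enumerate}
\end{theorem}

It is natural to ask whether the collapse at $E_5$ holds above some line of slope $\frac16$. It does not.

\begin{theorem}\label{sharp}
For every sufficiently large power of two $m$, the Adams spectral sequence of $C(2)$ has a nonzero $d_5$-differential with target in bidegree
$$(n,s)=(12\cdot2^m-7m+8,\ 2^{m+1}-m+4).$$
These bidegrees satisfy $s>\frac16(n+\log_2n+12)$.
\end{theorem}

Thus the slope and the logarithmic term in part (1) are both optimal. Part (1) improves on \cite{Chang} for $n\ge66$, and part (3) does so for $n>50$. For $n\ge105$ they also give the line $\frac15n+\frac{19}5$ which, as reported in \cite{Chang}, Mahowald claimed without proof. We do not determine the best additive constants. The 40 in part (3) cannot be lowered to 30, because $\kappa^3\in\pi_{42}\Sph$ has filtration 12, is nonzero mod 2 \cite{BR}, and is $K(1)$-locally trivial.

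The proof recovers the Moore spectrum, above a line of slope $\frac16$, by gluing its $v_1$-localization to its $g$-localization. The logarithm measures an obstruction to gluing. Several ingredients come from earlier work. The removal of $h_{2,1}$-towers by short differentials visible in $\tmf$ appears in \cite{BHHM,BMQ}. The conjugation action of Section \ref{hopf} and the invariant underlying our class $X$ are due to Palmieri \cite{Pal}. The localized Adams spectral sequence of the ring spectrum $y(1)$ is studied in \cite{MRS}.

\subsection{Organization of this paper}
Section \ref{background} collects background. In Section \ref{upper} we prove a synthetic refinement of Theorem \ref{main}. In Section \ref{lower} we prove Theorem \ref{sharp}.

\subsection{Notation}
Everything is 2-local, and $F^s$ denotes Adams filtration at least $s$. Bidegrees are always (stem, filtration), so our $\pi_{n,s}$ is the group $\pi_{n,n+s}$ of \cite{Chang}. We write $\pi Z$ for all bigraded homotopy groups of $Z$, and we omit suspensions. We use three linear functions of the bidegree:
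$$\phi=6s-n,\qquad\psi=7s-n,\qquad e=n-2s.$$
The number of ones in the binary expansion of $k\ge0$ is $\alpha(k)$.

\section{Background}\label{background}
\subsection{Synthetic spectra}
We use the $\mathrm H\F$-synthetic spectra of \cite{Pst}; see also \cite[\S9]{BHS}. Modules over $C\tau$ form the stable category of comodules over the dual Steenrod algebra $A$.

For a synthetic spectrum $Z$, put $E_2(Z)=\pi(Z/\tau)$, and write $\bar x$ for the reduction of $x\in\pi Z$. The boundary map
$$\delta:\pi_{n+1,s-2}(Z/\tau)\to\pi_{n,s}Z$$
has image $\ker\tau$. In the $\tau$-Bockstein spectral sequence, $z$ survives to $E_r$ if and only if $\delta z=\tau^{r-2}x$ for some $x$, and then $d_rz=\bar x$. For $Z=\nu W$ this is the Adams spectral sequence of $W$ \cite[Theorem 9.19]{BHS}. \emph{Torsion} will always mean $\tau$-power torsion. It follows that:
\begin{itemize}
\item if $\tau^r$ kills the torsion in $\pi_{n,s}Z$, then no nonzero differential longer than $d_{r+1}$ has target in bidegree $(n,s)$;
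\item if $E_{r+2}(Z)=0$, then $\ker\tau\cap\operatorname{im}\tau^r=0$, so $\tau^r$ kills all torsion.
\end{itemize}

Let $\eta$ and $g$ denote lifts of $\eta$ and $\bar\kappa$ to bidegrees $(1,1)$ and $(20,4)$. Put $M=\nu C(2)$ and define $Y$ by the cofiber sequence
$$M\xrightarrow{\eta}M\xrightarrow{\iota}Y\xrightarrow{\gamma}M.$$
Set $\cE=E_2(Y)$. Let $v$ be a lift of the Adams self-map of $C(2)$ to bidegree $(8,4)$. We write $v^{-1}(-)$ for the finite, hence smashing, localization away from $M/v$. By Adams periodicity, $M/v$ and its dual have vanishing lines of slope $\frac15$, so $N:=v^{-1}M$ is the telescope of $v$.

\subsection{$v_1$-banded vanishing lines}
\begin{definition}[{\cite[Definition 13.6]{BHS}}]
A synthetic spectrum $Z$ has a \emph{$v_1$-banded vanishing line} with parameters $(b\le d,n_0,\mu,c,r)$ if $\pi_{n,s}Z=0$ for $s>\frac12n+d$ and, for $n\ge n_0$:
\begin{enumerate}[(1)]
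\item $\tau^r$ kills the torsion in $\pi_{n,s}Z$ for $s\ge\mu n+c$;
\item the subgroups $F^{\frac12n+b}$ and $F^{\mu n+c}$ of $\pi_n\tau^{-1}Z$ agree, and they map isomorphically to $\pi_nL_{K(1)}\tau^{-1}Z$.
\end{enumerate}
\end{definition}

\begin{theorem}[{\cite[Theorem 14.1]{BHS}, \cite{Chang}}]\label{known}
$Y$ and $M$ have $v_1$-banded vanishing lines with respective parameters $(-1.5\le0,15,\frac15,2.6,1)$ and $(-1.5\le1,25,\frac15,5,3)$.
\end{theorem}

A large power of $v$ moves any class into the range of this theorem without changing $e$. This gives the following.

\begin{corollary}\label{vlocal}
\begin{enumerate}[(1)]
\item The torsion in $\pi v^{-1}Y$ is killed by $\tau$, and $E_3(v^{-1}Y)=0$ for $e>3$.
\item The torsion in $\pi N$ is killed by $\tau^3$. For $e\ge9$, the group $\pi N$ is the direct sum of its torsion and $\tau^3\pi N$.
\item A class in $\pi M$ maps to zero in $\pi_*L_{K(1)}C(2)$ if and only if its image in $\pi N$ is torsion.
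\end{enumerate}
\end{corollary}

\subsection{Quotients of the dual Steenrod algebra}\label{hopf}
Write $H^*(\Theta;W)$ for the cohomology of a Hopf algebra $\Theta$ with coefficients in a comodule $W$. In $H^*(A)$, the class $g$ is not nilpotent and $h_0g^2=0$ \cite{BR}. Put
$$P=\F[\xi_1],\qquad B=A/(\xi_1),\qquad B'=B/(\xi_j^8:j\ge2),\qquad B''=B/(\xi_j^4:j\ge2).$$
We view $P$ as a commutative $C\tau$-algebra, so that $\pi P=H^*(B)$. It is the homology of the ring spectrum $y(1)$ \cite{MRS}, so the Adams differential $d_2$ is a derivation of $H^*(B)$. Since 2 and $\eta$ vanish in $y(1)$, the inclusion $Y/\tau=\F\{1,\xi_1,\xi_1^2,\xi_1^3\}\subset P$ comes from a map of spectra. Hence $\cE\to H^*(B)$ commutes with $d_2$.

The May spectral sequence for $B$ has generators $h_{i,j}=[\xi_i^{2^j}]$ with $i\ge2$. The first of these are
$$p:=h_{2,0},\quad q:=h_{2,1},\quad h_{3,0},\quad h_{2,2},\quad h_{3,1},\quad h_{4,0},$$
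in stems $2,5,6,11,13,14$. The class $p$ is usually called $v_1$. The first five are cocycles, and the last gives the relation $ph_{2,2}=0$. The groups $\pi(P/p)$ and $\pi(P/(p,q))$ are bounded by the polynomial algebras on the remaining generators. All $\xi_j$ are primitive in $B''$, so
$$O:=H^*(B'')=\F[h_{j,0},h_{j,1}:j\ge2].$$
Let $S=O/(h_{j,0}:j\ge3)=\F[p,q,h_{3,1},h_{4,1},\dots]$.

The group scheme $G=\Spec A$ consists of series $\xi=1+\sum\xi_jF^j$, multiplied using the rule $Fc=c^2F$. We write $a=\xi_1$ and $G'=\Spec B=\{a=0\}$. Conjugation makes $G$ act on the cohomology of $B$, $B'$ and $B''$. Set
$$u=\sum_{j\ge2}h_{j,0}F^j,\qquad w=\sum_{j\ge2}h_{j,1}F^{j+1}.$$
A point $1+\epsilon$ of $\Spec B''$ has $F^2\epsilon=0$, so $\xi^{-1}\epsilon\xi=(\epsilon+aF\epsilon)\xi$. The action on $O$ is therefore
\begin{equation}\label{action}
(u,w)\longmapsto((u+aw)\xi,\ w\xi).
\end{equation}
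In the same way, $G'$ acts on the classes $h_{j,1}\in H^1(B')$ by $w\mapsto w\xi$. The action on $H^*(B)$ depends only on $a$, and we write it as $f\mapsto f(a)$. It fixes $p$, $q$ and $h_{2,2}$, and
\begin{equation}\label{lowaction}
h_{3,0}(a)=h_{3,0}+aq+a^4p,\qquad h_{3,1}(a)=h_{3,1}+a^2h_{2,2}+a^8q.
\end{equation}

The only nonzero class of $H^s(B)$ in stems at most $2s+1$ is $p^s$. So a map of bidegree $(2s,s)$ from $M/\tau$ to $M/\tau$ or $Y/\tau$ restricts over $B$ to $p^s$ times a linear map of degree zero. By invariance, this linear map is an $A$-comodule map. In particular $v$, which induces $v_1^4$ on $k(1)$-homology, restricts to $p^4$.

\section{A $v_1$-banded vanishing line of slope $\frac16$}\label{upper}
We will deduce Theorem \ref{main} from a more precise statement.

\begin{theorem}\label{synthetic}
Let $n\ge0$ and $6s-n\ge40$, and suppose that $x\in\pi_{n,s}M$ maps to zero in $\pi_nL_{K(1)}C(2)$. Then $\tau^4x=0$. If moreover
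$$\alpha(7s-n-46)\le6s-n-40,$$
then $\tau^3x=0$. In particular, $M$ has a $v_1$-banded vanishing line with parameters $(-1.5\le1,25,\frac16,\frac{20}3,4)$.
\end{theorem}

\subsection{The localized $E_2$-pages}
\begin{lemma}\label{descent}
The class $g$ restricts to $q^4\in H^*(B)$. Each of the following restriction maps is an isomorphism onto the invariants of its target:
\begin{align*}
g^{-1}H^*(A;W)&\to q^{-1}H^*(B;W),& p^{-1}H^*(B)&\to p^{-1}O,\\
g^{-1}H^*(A(2))&\to q^{-1}H^*(A(2)/(\xi_1)),& q^{-1}H^*(B)&\to q^{-1}H^*(B').
\end{align*}
Here $W$ is any comodule and $A(2)=\F[\xi_1,\xi_2,\xi_3]/(\xi_1^8,\xi_2^4,\xi_3^2)$. Invariants are taken for the group scheme of the source.
\end{lemma}

\begin{proof}
Let $z$ be primitive in a quotient $\Theta$ of $A$, and put $z_j=[z^{2^j}]$. Suppose that a power of $f\in H^*(\Theta)$ kills $z_0$. If $z_jf'=0$ with $f'\in H^s(\Theta)$, then
$$0=\Sq^s(z_jf')=z_{j+1}f'^2+z_j^2\Sq^{s-1}f',$$
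so $z_{j+1}f'^3=0$. Thus every $z_j$ vanishes after inverting $f$. The subalgebra generated by $z$ is the tensor product of the comodules $\F\{1,z^{2^j}\}$, which are the cones of the $z_j$. By change of rings, $f^{-1}H^*(\Theta;W)\to f^{-1}H^*(\Theta/(z);W)$ is injective for all $W$.

Taking $z=\xi_1$ and $f=g$ gives injectivity in the left column. For the right column we kill $\xi_2^4,\xi_3^4,\dots$, respectively $\xi_2^8,\xi_3^8,\dots$, one at a time and pass to the colimit. When its turn comes, $\xi_j^4$ is primitive and $\xi_j^4\otimes\xi_2$ is the reduced coproduct of $\xi_{j+2}$. Likewise $\xi_j^8$ is primitive and $\xi_j^8\otimes\xi_2^2$ is the reduced coproduct of $\xi_{j+2}^2$. So the hypothesis holds with $f=p$, respectively $f=q$.

Now let $\Theta\to\Theta'$ be any of the four quotients, and let $\Phi=\Theta\,\square_{\Theta'}\F$. The image of restriction is the kernel of
$$f^{-1}H^*(\Theta;\Phi\otimes W)\to f^{-1}H^*(\Theta;(\Phi/\F)\otimes W).$$
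The target injects into $(\Phi/\F)\otimes f^{-1}H^*(\Theta';W)$, and the composite is the reduced coaction. So the image consists of the invariants.

Finally, the May spectral sequence shows that $H^4(B)$ is spanned in stem 20 by $q^4$ and $ph_{3,0}^3$. The restriction of $g$ is nonzero and invariant, so it is $q^4$.
\end{proof}

Put $R=g^{-1}H^*(A)$ and $V=p^{-1}H^*(B)$. In $q^{-1}H^*(B)$, define
$$t=qh_{3,0}^2+p^2h_{3,1},\qquad\zeta=q^{-1}h_{3,0}+pq^{-7}t^2,\qquad X=t^4+q^{11}h_{3,1}+q^8th_{2,2}.$$
From \eqref{lowaction} and $ph_{2,2}=0$ we get
$$t(a)=t+a^2q^3,\qquad\zeta(a)=\zeta+a,\qquad X(a)=X.$$
Thus $p,q^{\pm1},X\in R$, and $f\mapsto f(\zeta)$ is a ring retraction of $q^{-1}H^*(B)$ onto $R$.

There are similar retractions onto $G'$-invariants. After inverting $q$, substitute for the coordinates $\xi_j^8$ the unique values that make $w\xi=qF^3+h_{3,1}F^4$. After inverting $p$, substitute for the $\xi_j^4$ the unique values that make $u\xi=pF^2+h_{3,0}F^3$. The latter normal form shows that setting $h_{j,0}=0$ for $j\ge4$ identifies $V$ with $p^{-1}S[h_{3,0}]$.

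The groups in the next lemma were computed by Davis and Mahowald \cite{DM}. We need this particular isomorphism.

\begin{lemma}\label{Yext}
The map $\cE\to H^*(B)$ identifies $g^{-1}\cE$ and $v^{-1}\cE$ with the elements $f$ of $q^{-1}H^*(B)$ and of $V$, respectively, such that $\deg f(a)\le3$. The composite $v^{-1}\cE\to V/h_{3,0}=p^{-1}S$ is an isomorphism. Hence $v^{-1}Y/\tau\simeq p^{-1}P/h_{3,0}$.
\end{lemma}

\begin{proof}
The invariants of $H^*(B)\otimes P=H^*(B)[a]$ are the polynomials $f(a)$. So the claim about $g^{-1}\cE$ follows from Lemma \ref{descent}.

Consider the Cartan--Eilenberg spectral sequence $H^i(P;H^*(B)\otimes Y/\tau)\Rightarrow\cE$. We have $H^*(P;Y/\tau)=\F[h_2,h_3,\dots]$, and $e\ge0$ on $H^*(B)$. So it vanishes for $i>e$, and it still converges after inverting $v$. Division by the polynomial $h_{3,0}(a)$, whose leading coefficient is $p$, gives an exact sequence of $P$-comodules
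$$0\to V[a]\xrightarrow{h_{3,0}(a)}V[a]\to V\otimes Y/\tau\to0.$$
Since $V[a]$ is cofree, the localized spectral sequence is concentrated in $i=0$, where it equals $V/h_{3,0}$.
\end{proof}

The \emph{length} $\ell$ of a monomial in $p^{-1}O$ or $p^{-1}S$ is its number of factors $h_{j,1}$. The \emph{order} of an element is the least length that occurs in it, and its \emph{leading term} is the component of that length. Since $e(p)=0$ and $e(h_{j+2,1})=8\cdot2^j-5$, the ring $p^{-1}S$ is finite in each bidegree, and its monomials satisfy
\begin{equation}\label{congruence}
e\equiv3\ell\pmod8.
\end{equation}
Let $D$ be the derivation of $p^{-1}S$ with $Dp=Dq=0$ and $Dh_{j+1,1}=h_{j,1}^2$ for $j\ge2$. It defines a Koszul complex over $\F[p^{\pm1},h_{j,1}^2]$, with homology $\F[p^{\pm1}]\{1,q\}$. The following differentials are known \cite[\S14]{BHS}; we check them in our coordinates.

\begin{lemma}\label{dtwo}
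On $v^{-1}\cE=p^{-1}S$, the operator $d_2-pD$ raises length by more than one. Consequently, every $d_2$-cycle of order $\ell\ge2$ is $d_2f$ for some $f$ of order $\ell-1$.
\end{lemma}

\begin{proof}
The classes $p,q,h_{3,0}$ are $d_2$-cycles for degree reasons. So $d_2$ is a derivation of $V/h_{3,0}$. By \eqref{congruence} and the bidegree, $d_2h_{j+1,1}$ is $c_jph_{j,1}^2$ plus longer terms, with $c_j\in\F$. The cycle $h_{j,1}^2$ is a boundary by Corollary \ref{vlocal}(1), which forces $c_j=1$. The last claim follows by removing leading terms one at a time.
\end{proof}

\subsection{The $g$-local Moore spectrum}
\begin{proposition}\label{glocal}
We have $\tau^2\cdot\pi g^{-1}M=0$ and $\tau\cdot\pi g^{-1}N=0$.
\end{proposition}

\begin{proof}
In $H^*(B)$ we have $d_2h_{3,1}=pq^2$, by Lemma \ref{dtwo} and because $pq^2$ spans its bidegree. The only possible nonzero value of $d_2h_{2,2}$ is $p^2h_{3,0}$, and this is excluded by $ph_{2,2}=0$. It follows that $d_2X=pq^{13}$. By Lemma \ref{descent} this formula holds in $R=g^{-1}E_2(\Sph)$, where $p$ and $q$ are cycles. So $p$ is a boundary. The same lemma shows that $v$ acts on $g^{-1}E_2(M)$ as $p^4$. Hence $p$ acts invertibly on $E_2(g^{-1}N)$, and $E_3(g^{-1}N)=0$.

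Next consider the ring spectrum $\tmf$, for which $E_2(\tmf)=H^*(A(2))$ \cite{BR}. By Lemma \ref{descent}, $g^{-1}E_2(\tmf)$ consists of the invariants of $\F[p,q^{\pm1},h_{3,0}]$ under \eqref{lowaction} with $a^8=0$. These form $\F[p,q^{\pm1},X]$, where $X$ restricts to $q^4h_{3,0}^8$. So $g^{-1}E_3(\tmf)=\F[q^{\pm1},X^2]$. The function $5s-n$ is 0 on $q$ and $-16$ on $X^2$, and $d_r$ raises it by $5r+1$. Thus the only possible further differential on a generator is $d_3X^2=q^{27}$. It must occur, since $\bar\kappa$ is nilpotent by Nishida's theorem.

Let $\theta\in R$ represent $d_3X^2$ for the sphere. The quotient $H^*(B)/p$ embeds in $\pi(P/p)$, which on the line $n=5s$ is spanned by the powers of $q$. Using the retraction onto $R$, we can therefore write $\theta=cq^{27}+pf$ with $c\in\F$ and $f\in R$. Then
$$\theta^2=cq^{54}+d_2(pq^{-13}f^2X).$$
Comparison with $\tmf$ gives $c=1$. So the $d_3$-boundary $\theta$ is a unit on $E_3$. Hence $g^{-1}E_4(\Sph)=0$, and $E_4(g^{-1}M)=0$.

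Since $\bar\kappa$ is nilpotent, all classes in $\pi g^{-1}M$ and $\pi g^{-1}N$ are torsion. The proposition follows.
\end{proof}

\subsection{Gluing the two localizations}
Let $LZ$ be the pullback of $v^{-1}Z\to g^{-1}v^{-1}Z\leftarrow g^{-1}Z$, and let $\Gamma Z$ be the fiber of $Z\to LZ$. There is a Mayer--Vietoris sequence
\begin{equation}\label{MV}
\pi_{n+1,s-1}g^{-1}N\xrightarrow{\partial}\pi_{n,s}LM\to\pi_{n,s}N\oplus\pi_{n,s}g^{-1}M\to\pi_{n,s}g^{-1}N.
\end{equation}

\begin{proposition}\label{fiber}
We have $\pi\Gamma M=0$ for $\phi>15$. Hence $\pi M\to\pi LM$ is an isomorphism for $\phi\ge16$.
\end{proposition}

\begin{proof}
Let $\phi(Z)$ be the supremum of $\phi$ on the nonzero classes of $\pi Z$. We use two observations.

(i) If a self-map $f$ of bidegree $(d,1)$, with $d\le6$, is locally nilpotent on $\pi Z$, then $\phi(Z)\le\phi(Z/f)+d+1$. Indeed, $f$ is injective above this bound and does not decrease $\phi$.

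(ii) Let $Z$ be a $C\tau$-module such that $\phi(Z)<\infty$ or $s$ is bounded below on $\pi Z$. Then $\phi(Z)\le\phi(Z\otimes_{C\tau}\F[\xi_1^8])$. Indeed, the fiber of the map between them is filtered by copies of $Z$ shifted by $(8j-1,1)$, for $j\ge1$. So a nonzero class above the bound gives another with larger $\phi$ and smaller $s$, and this cannot continue forever.

We have $P\simeq C\tau/(h_0,h_1,h_2)\otimes_{C\tau}\F[\xi_1^8]$, and $h_0,h_1,h_2$ are nilpotent on $M/\tau$. Also $\phi(P/(p,q))\le0$. Let $K=M/(v,g)$. Then $K\otimes P$ is finitely built from $P/(p,q)$, so (ii) and (i) give $\phi(K/\tau)<\infty$. In each stem $\pi K$ vanishes for large $s$, so $\phi(K)<\infty$. Up to one fixed shift, $\Gamma M$ is filtered by copies of $K$ shifted by negative multiples of $(8,4)$ and $(20,4)$. Thus $\phi(\Gamma M)<\infty$.

Now $p$ and $q$ are locally nilpotent on $\pi\Gamma P$, and $\Gamma P/(p,q)\simeq P/(p,q)$. By (i), $\phi(\Gamma P)\le3+6=9$. By (ii), $\phi(\Gamma M/(\tau,h_1,h_2))\le9$. By (i) again, $\phi(\Gamma M/\tau)\le9+2+4=15$. Every class of $\pi\Gamma M$ with $\phi>15$ is therefore divisible by all powers of $\tau$. It is zero because $\phi(\Gamma M)<\infty$.
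\end{proof}

To control $\partial$ we need more elements of $R$. Define $C_j\in q^{-1}O$ by
$$\Big(\sum_{j\ge0}C_jF^j\Big)w=Fu.$$
The action \eqref{action} adds $a^2F$ to the series in parentheses, so $C_j$ is invariant for $j\ge2$.

\begin{lemma}\label{lift}
For $j\ge2$, the element $pC_j$ is in the image of $R\to q^{-1}O$.
\end{lemma}

\begin{proof}
The retractions onto invariants commute with restriction, so by Lemma \ref{descent} it suffices to lift $pC_j$ to $q^{-1}H^*(B')$. Now $C_j$ is a linear combination of the $h_{i,0}^2$ with coefficients in $\F[q^{\pm1},h_{3,1},\dots]$. These coefficients lift, as do $p$ and $h_{3,0}$. It remains to lift $ph_{i,0}^2$ for $i\ge4$.

Let $\Theta=\F[x,y,z]/(y^2)$, where $x$ and $y$ are primitive of weights $(1,0)$ and $(0,1)$, and $z$ has reduced coproduct $y\otimes x$. There is a Hopf algebra map $\Theta\to B'$ sending $x,y,z$ to $\xi_2,\xi_{i-2}^4,\xi_i$. Consider the Cartan--Eilenberg spectral sequence of the primitively generated subalgebra $\F[x,y,z^2]/(y^2)$. We have $d_2[z]=[x][y]$, and $d_3([z]^2)$ is a multiple of $[x^2][y]^2$ by weight. So $[x][z]^2$ is a permanent cycle. A class that it detects restricts to $[x][z]^2\in H^*(\Theta/(y))$, the only monomial of this filtration and weight. The image of that class in $H^*(B')$ is the required lift.
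\end{proof}

Put $T_k=p^{2^{k+1}-2}h_{k+2,1}\in S$ for $k\ge0$. Its bidegree is $(12\cdot2^k-7,\,2^{k+1}-1)$. The digit count in the next proof is the one familiar from the excess of conjugate Steenrod squares \cite{Kra}.

\begin{proposition}\label{onto}
The map $v^{-1}\cE\oplus g^{-1}\cE\to g^{-1}v^{-1}\cE$ is onto in every bidegree with $\psi\ge0$ and $\alpha(\psi)\le\phi$.
\end{proposition}

\begin{proof}
The target is $S[p^{-1},q^{-1}]$. In this ring $t=p^2h_{3,1}$, $\zeta=pq^{-7}t^2$ and $X=t^4+p^{-2}q^{11}t$. By Lemma \ref{Yext}, the image $\Lambda$ of $g^{-1}\cE$ is an $R$-submodule containing $1,t,\zeta,t\zeta$. So it contains $p,pt,pt^2,pt^3$.

Put $\omega_l=h_{l+2,1}/q$, of bidegree $(8(2^l-1),0)$, and let $\sum\bar\omega_lF^l$ be the inverse of $\sum_{l\ge0}\omega_lF^l$. Then $\bar\omega_l$ is a polynomial of degree at most $2^l-1$ in $\omega_1,\omega_2,\dots$. Since $u=pF^2$ in $S$, we have $C_l=p^2q^{-2^l}\bar\omega_l$. Define
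$$\lambda=p^2\bar\omega_1=t/q,\qquad U_l=p^3q^{2^l-1}\bar\omega_l\quad(l\ge2).$$
Each $U_l$ lies in $S$, and it lies in the image of $R$ by Lemma \ref{lift}. The values of $(\phi,\psi)$ on $p,q,\lambda,U_l$ are
$$(4,5),\qquad(1,2),\qquad(0,2),\qquad\big(12-7(2^l-1),\ 15-6(2^l-1)\big).$$
So every monomial $U$ in the $U_l$ has $\phi(U)\le\psi(U)\le0$.

The monomials $y=p^iq^j\lambda^kU$, with $i,j\in\mathbb Z$ and $k\ge0$, form a basis of the target. We show by induction on $k$ that those in the given bidegree lie in $p^{-1}S+\Lambda$. It suffices to find an element of $p^{-1}S$ or of $\Lambda$ that agrees with $y$ up to monomials with smaller $k$.

If $i\ge1$, write $k=4k'+k''$ with $0\le k''\le3$, and take $p^iq^{j-k}X^{k'}t^{k''}U\in\Lambda$.

If $i\le0$, then
$$j=\phi+4|i|+|\phi(U)|,\qquad2(j+k)=\psi+5|i|+|\psi(U)|.$$
Since $\alpha$ is subadditive, $\alpha(j+k)\le\alpha(\psi)+2|i|+|\psi(U)|\le j\le j+k$. We can therefore write $j+k=2^{k_1}+\dots+2^{k_j}$. Modulo $(\bar\omega_2,\bar\omega_3,\dots)$ we have $\omega_l\equiv\bar\omega_1^{2^l-1}$, so $T_l$ equals $q\lambda^{2^l-1}$ up to monomials with smaller powers of $\lambda$. Take $p^iT_{k_1}\cdots T_{k_j}U\in p^{-1}S$.
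\end{proof}

\begin{corollary}\label{glue}
The last map in \eqref{MV} is onto if $\psi\ge17$ and $\alpha(\psi-17)\le\phi-15$.
\end{corollary}

\begin{proof}
The map $\delta\gamma:\cE\to\pi M$ has bidegree $(-3,2)$, so it raises $(\phi,\psi)$ by $(15,17)$. After inverting $g$, the map $\gamma$ is onto on $E_2$, because $h_1$ vanishes (see the proof of Lemma \ref{descent}). After also inverting $v$, the map $\delta$ is onto by Proposition \ref{glocal}. Now apply Proposition \ref{onto}.
\end{proof}

\subsection{Proof of Theorem \ref{main}}
\begin{proof}[Proof of Theorem \ref{synthetic}]
The class $\tau^3x$ vanishes in $N$ by Corollary \ref{vlocal}, and in $g^{-1}M$ by Proposition \ref{glocal}. So its image in $LM$ is $\partial y$ for some $y\in\pi_{n+1,s-4}g^{-1}N$. We have $\tau y=0$ by Proposition \ref{glocal}. Under the additional hypothesis, Corollary \ref{glue} applies in the bidegree of $y$ and gives $\partial y=0$. Both $\tau^3x$ and $\tau^4x$ have $\phi\ge16$, so Proposition \ref{fiber} gives the two claims about $x$.

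In particular, $F^{\frac16(n+40)}\pi_nC(2)$ injects into $\pi_nL_{K(1)}C(2)$. For $n\ge25$ it contains $F^{\frac12n-1.5}\pi_nC(2)$, which maps onto that group by Theorem \ref{known}. So the two subgroups agree, and we have the banded vanishing line.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Parts (2) and (3) are immediate from Theorem \ref{synthetic}. For $25\le n\le32$, part (1) is contained in Theorem \ref{known}. For $n\ge33$, put $d=6s-n-40$. The hypothesis gives $d\ge3$ and $n\le8\cdot2^d$. These two inequalities also hold at the target of any differential leaving $(n,s)$. They imply
$$7s-n-46=\tfrac16(n+4+7d)<2^{d+1}-1,$$
so $\alpha(7s-n-46)\le d$. By Theorem \ref{synthetic}, no differential longer than $d_4$ enters or leaves $(n,s)$.
\end{proof}

\section{A family of $d_5$-differentials}\label{lower}
We will find a $d_4$-differential for $N$ whose target comes from $M$, although no choice of its source does. By the leading term of a class in $\pi N$ or $E_2(N)$ we mean that of its image in $v^{-1}\cE=p^{-1}S$.

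\subsection{Leading terms}
Let $\beta=\iota\gamma$, acting on $v^{-1}\cE$. The formula for $\beta$ below is the one in Mahowald's conjectural description of $E_2(N)$; see \cite{Mah70,Pan}.

\begin{lemma}\label{beta}
\begin{enumerate}[(1)]
\item The operator $\beta-p^{-2}qD$ raises length by more than two.
\item No element in the image of $\cE$ has leading term $p^{-3}q^3T_k^m$.
\end{enumerate}
\end{lemma}

\begin{proof}
View $z\in v^{-1}\cE$ as a function $z(u,w)\in p^{-1}O$, with leading term $z_0$. By \eqref{action}, the leading term of $z(a)$ is $z_0(u\xi,w\xi)$. This involves only fourth powers of the $\xi_j$, while $\deg z(a)\le3$. Hence $z_0(u\xi,w\xi)=z_0(u,w)$. So $z_0$ is determined by its restriction to $u=pF^2$, and this restriction is the leading term of $z$ in $p^{-1}S$. In what follows we adjoin $2$-power roots as needed.

(1) The element $\beta z$ is the coefficient of $a^2$ in $z(a)$, hence in $z(u+aw,w)$. Taking this coefficient raises length by exactly two. For $u=pF^2$ we have
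$$z_0(u+aw,w)=z_0\big(u,\,w(1+u^{-1}aw)^{-1}\big)\equiv z_0(u,\,w+a^2p^{-2}qFw)\pmod{a^4}.$$
The coefficient of $a^2$ is $p^{-2}qDz_0$.

(2) If $z$ comes from $\cE$, then $z_0\in O$. Evaluate it at $u=pF^2+h_{3,0}F^3$ and $w=qF^3$. Here $u=pF^2(1+bF)$ with $b^4=h_{3,0}/p$, and the coefficient of $F^{k+3}$ in $w(1+bF)^{-1}$ is $q(h_{3,0}/p)^{2^{k+1}-2}$. So $T_k$ takes the value $qh_{3,0}^{2^{k+1}-2}$. The value of $p^{-3}q^3T_k^m$ is then not a polynomial.
\end{proof}

We have $\eta^3=0$ on $M$ \cite[Lemma 15.7]{BHS}. Choose $\rho:Y\to M$ with $\rho\iota=\eta^2$.

\begin{lemma}\label{rho}
On $v^{-1}\cE$ we have $\iota\rho=p^2\beta$.
\end{lemma}

\begin{proof}
Complete the square $\rho\circ\iota=\eta\circ\eta$ to a map of cofiber sequences. This gives $\sigma:M\to Y$ of bidegree $(4,2)$ with $\sigma\gamma=\iota\rho$ and $\gamma\sigma=\eta^2$, up to sign. By the end of Section \ref{hopf}, $\sigma$ restricts over $B$ to $p^2\iota$ or to zero. Restriction is injective on $v^{-1}\cE$, and $h_1^2\ne0$ in $E_2(N)$. So the first case holds, and $\sigma=p^2\iota$ on $E_2(N)$.
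\end{proof}

The next lemma is a standard nilpotent descent argument. Its point is that $m_0$ does not depend on $k$.

\begin{lemma}\label{powers}
There is an $m_0$ such that, for every $k$ and every power of two $m\ge m_0$, some torsion class in $\pi N$ has leading term $p^4T_k^m$.
\end{lemma}

\begin{proof}
Regard $y=h_{k+2,1}$ as an element of $V\cong p^{-1}S[h_{3,0}]$. Let $f\in V$ be the norm of $y(a)$ from the rank four $V$-algebra $V[a]/(h_{3,0}(a))$. Acting on the coefficients of these two polynomials amounts to translating $a$, so $f$ is invariant. The coefficients of $y(a)$ have order at least one. Modulo $h_{3,0}$ the defining relation is $a^4=p^{-1}qa$, which is homogeneous if $a$ has length $\frac13$. So the image of $f$ in $p^{-1}S$ has leading term $y^4$. After multiplying by a power of $p^4$, we may assume that $f$ is an invariant element of $\pi P$.

The two images of $f$ in $\pi(P\otimes P)$ agree in $\pi(P\otimes_{C\tau}P)$. They therefore differ by a multiple of the exterior generator of $\pi(C\tau\otimes C\tau)$ in bidegree $(1,-2)$, whose square is zero. So $f^2$ lies on the zero line of the $E_2$-page of the $P$-based Adams spectral sequence of the synthetic sphere. By the Leibniz rule, $f^{2^j}$ survives to its $E_{j+1}$-page.

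Since $\eta^3=0$ on $N$, the object $Z=N/\tau^4$ lies in the thick subcategory generated by shifts of $v^{-1}Y/\tau$. The latter is a $P$-module by Lemma \ref{Yext}. Hence, for some $j_0$, all composites of $j_0$ consecutive maps in the $P$-based Adams tower of $Z$ are null. For $j\ge j_0$, the image of $f^{2^j}$ in $\pi(P\otimes Z)$ thus lifts to $\pi Z$.

The reduction $z\in E_2(N)$ of this lift has $\delta z\in\tau^3\pi N$, so $\delta z=0$ by Corollary \ref{vlocal}(2). By the same corollary, $z$ lifts to a torsion class in $\pi N$. Multiplying by a power of $v^{\pm1}$ gives the claim with $m=2^{j+2}$.
\end{proof}

\subsection{The $\ko$-resolution}
The following consequence of sparseness is a variant of Mahowald's bounded torsion theorem \cite{Mah81}.

\begin{lemma}\label{sparse}
Let $n\equiv1\pmod8$, $s\equiv0\pmod4$ and $n\ge2s$. Then every torsion class $x\in\pi_{n,s}N$ has the form $\rho\delta f$ with $f\in v^{-1}\cE$.
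\end{lemma}

\begin{proof}
Let $I$ be the fiber of $\Sph\to\nu\ko$. Let $\cC^\ell(Z)=\pi(\nu\ko\otimes I^{\otimes\ell}\otimes Z)$ be the $E_1$-page of the $\nu\ko$-based Adams spectral sequence, and let $\cH^\ell(Z)$ be its cohomology. For $Z=N$, $v^{-1}Y$ and their reductions mod $\tau$, the tower is finite in each bidegree, since the cells of $I$ have $e\ge1$. We call $n+\ell$ the \emph{internal stem} of a class of $\cC^\ell$ in stem $n$.

By the Mahowald--Milgram splitting (\cite{Mah81}; see \cite[\S2]{BBBCX}), $\ko\wedge\overline{\ko}^{\wedge\ell}$ is a sum of shifts of $\mathrm H\F$ and of Adams covers of $\Sigma^{8j}\ko$ and $\Sigma^{8j+4}\mathit{ksp}$. Graded by internal stem, $\cC^\ell(N)$ is therefore a sum of copies of $\pi(\nu\ko\otimes N)$ shifted in filtration only. Each copy is a $v$-periodic lightning flash on $1,\eta,\eta^2,v_1,\eta v_1,\eta^2v_1$. So $\cC(N)$ and $\cC(v^{-1}Y)$ are torsion-free, $\eta^3\cC(N)=0$, and:
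\begin{itemize}
\item[$(*)$] for $i=0,1,2$, the complex $\eta^i\cC(N)/\eta^{i+1}\cC(N)$ is identified, through $\eta^i$ and $\iota$, with the part of $\cC(v^{-1}Y)$ in internal stems $0$ and $2$ mod 8.
\end{itemize}

\emph{Step 1: $\cH^\ell(v^{-1}Y/\tau)$ is the length $\ell$ part of $p^{-1}S$} (compare \cite{DM}). Let $\Phi$ be the $Q_1$-homology of $H_*\ko$. It is exterior on the conjugates of $\xi_j^2$ for $j\ge2$. Change of rings gives
$$\pi\big(p^{-1}P\otimes(\nu\ko)^{\otimes(\ell+1)}\big)=\F[p^{\pm1},\xi_1^4]\otimes\Phi^{\otimes\ell},$$
with $h_{3,0}$ mapping to $p\xi_1^4$. Dividing this cosimplicial ring by $h_{3,0}$ and using Lemma \ref{Yext}, we see that $\cC(v^{-1}Y/\tau)$ is $\F[p^{\pm1}]$ tensored with the cobar complex of a Hopf algebra structure on $\Phi$. Filtering $\Phi$ by powers of its augmentation ideal bounds $\cH^\ell$, in each bidegree, by the length $\ell$ part of $p^{-1}S$. The abutment is all of $p^{-1}S$. So the bound is attained and the spectral sequence collapses.

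The exterior algebra on $\xi_2$ is a quotient of both $A(1)$ and $B''$. Restriction therefore carries the $\ko$-filtration into the corresponding Cartan--Eilenberg filtration of $O$. This is the filtration by powers of the ideal of all generators other than $p$. So $\ko$-filtration at least $\ell$ implies order at least $\ell$, and the converse follows by counting dimensions.

\emph{Step 2: $\cH^\ell(v^{-1}Y)$ for $\ell\ge2$.} By the geometric boundary theorem \cite[Theorem 2.3.4]{Rav}, the connecting map $\cH^{\ell-1}(v^{-1}Y/\tau)\to\cH^\ell(v^{-1}Y)$ detects $\delta$. Its reduction mod $\tau$ is $pD$, by Lemma \ref{dtwo}. Since $D$ is exact in length $\ell\ge2$, the connecting map is onto modulo $\tau$. It is then onto, because its image is killed by $\tau$ and $e$ is bounded below. Thus every element of $\cH^\ell(v^{-1}Y)$ is represented by a class $\delta f$, and this group is concentrated in degrees $e\equiv3\ell\pmod8$.

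\emph{Step 3: conclusion.} The group $\cH^0(N)$ is torsion-free. So is $\cH^1(N)$ for $e\ge0$, since $\cH^0(N/\tau)$ lies in $e\le0$. Hence a nonzero $x$ is detected in some $\cH^\ell(N)$ with $\ell\ge2$.

The $i$th quotient in $(*)$ contributes to this group through $\cH^\ell(v^{-1}Y)$ in bidegree $(n-i,s-i)$. By Step 2 this requires $3\ell\equiv1+i\pmod8$. For $i=0,1,2$ we get $\ell\equiv3,6,1$, and internal stems $n-i+\ell\equiv4,6,0$. By $(*)$, only $i=2$ contributes. So $x$ is detected in the image of $\rho$, and by Step 2 it agrees with a class $\rho\delta f$ modulo higher $\ko$-filtration. The difference is again torsion, and we conclude by induction.
\end{proof}

\subsection{Proof of Theorem \ref{sharp}}
Let $m\ge\max(m_0,32)$ be a power of two, and put $k=m-\log_2m$. Then $p^4T_k^m$ lies in the bidegree $(n,s)$ of the theorem, where
$$\phi=m+16,\qquad\psi=2^{m+1}+20,\qquad e=8\cdot2^m-5m.$$
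Since $\log_2n<m+4$, we have $6s-n>\log_2n+12$, as claimed.

By Lemma \ref{powers}, choose a torsion class $x_0\in\pi_{n,s}N$ with leading term $p^4T_k^m$. We have $\alpha(\psi-17)=3\le\phi-15$. By the proof of Corollary \ref{glue}, the image of $x_0$ in $g^{-1}N$ is $\delta\gamma(f_v+f_g)$ with $f_v\in v^{-1}\cE$ and $f_g\in g^{-1}\cE$. By \eqref{MV} and Proposition \ref{fiber}, $x_0-\delta\gamma f_v$ lifts to a class $x\in\pi_{n,s}M$. Theorem \ref{synthetic} gives $\tau^4x=0$.

It suffices to show that $\tau^3x\ne0$. For then a class with boundary $\tau^3x$ survives to $E_5$ and supports a nonzero differential, which cannot be longer than $d_5$ by Theorem \ref{synthetic}.

Suppose that $\tau^3x=0$. Then $\tau^2x=\delta z$ for some $z\in E_2(M)$ of bidegree $(n+1,s-4)$. In $N$ we have $\delta z=\tau^2x_0$. We compute the leading term of $z$ from this equation.

\medskip\noindent\emph{One solution.} Suppose that $x_j\in\pi N$ is torsion with leading term $y_j=(p^{-3}q)^jp^4T_k^m$, where $0\le j\le2$. By Lemma \ref{dtwo}, $\iota\bar x_j=d_2f_j$ for some $f_j$ of order $m+j-1$. The class $\iota x_j-\delta f_j$ is torsion and divisible by $\tau$, so it vanishes by Corollary \ref{vlocal}(1). By Lemmas \ref{dtwo} and \ref{beta}(1), $\beta f_j$ has leading term $y_{j+1}$.

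Consider the pullback of the maps $\tau$ and $\eta$ into $N$. It is also the pullback of $\iota:N\to N/\eta$ and $\delta:N/(\eta,\tau)\to N/\eta$. Symmetrically, it is the pullback of $N\to N/\tau$ and $\gamma:N/(\eta,\tau)\to N/\tau$. So the equation $\iota x_j=\delta f_j$ yields a class $x_{j+1}\in\pi N$ with
$$\eta x_{j+1}=\pm\tau x_j,\qquad\bar x_{j+1}=\gamma f_j.$$
By Corollary \ref{vlocal}(2) we may replace $x_{j+1}$ by its torsion component. Its leading term is $y_{j+1}$, so the construction can be repeated. We obtain
$$\tau^2x_0=\pm\eta^2x_2=\pm\rho\iota x_2=\delta\rho f_2.$$
By Lemma \ref{rho}, the class $z'=\rho f_2$ has leading term $p^2y_3=p^{-3}q^3T_k^m$, which has length $m+3$.

\medskip\noindent\emph{The indeterminacy.} Since $\delta(z-z')=0$, the class $z-z'$ lifts to $\pi_{n+1,s-4}N$, and we may take the lift to be torsion. Lemmas \ref{sparse} and \ref{rho} give
$$\iota(z-z')=p^2\beta b$$
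for a $d_2$-boundary $b$ of bidegree $(n-1,s-6)$. A monomial $p^ih_{j_1+2,1}\cdots h_{j_\ell+2,1}$ in that bidegree satisfies
$$8(2^{j_1}+\dots+2^{j_\ell})-5\ell=8\cdot2^m-5m+11.$$
So $\ell=m+1-8d$ and $2^{j_1}+\dots+2^{j_\ell}=2^m+2-5d$ for some integer $d$. If $d\ge1$, then
$$\alpha(2^m+2-5d)=m-\alpha(5d-3)\ge m+3-5d>\ell,$$
which is impossible. Hence $b$ has order at least $m+1$. Since $d_2b=0$, its component of length $m+1$ is killed by $D$. By Lemma \ref{beta}(1), $\beta b$ has order greater than $m+3$.

It follows that $z$ has leading term $p^{-3}q^3T_k^m$. But $\iota z$ comes from $\cE$, contradicting Lemma \ref{beta}(2). \qed

\begin{thebibliography}{99}
\bibitem{Adams} J. F. Adams, \emph{A periodicity theorem in homological algebra}, Proc. Cambridge Philos. Soc. 62 (1966).
\bibitem{BBBCX} A. Beaudry, M. Behrens, P. Bhattacharya, D. Culver and Z. Xu, \emph{On the $E_2$-term of the bo-Adams spectral sequence}, arXiv:1702.00230.
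\bibitem{BHHM} M. Behrens, M. Hill, M. J. Hopkins and M. Mahowald, \emph{On the existence of a $v_2^{32}$-self map on $M(1,4)$ at the prime 2}, arXiv:0710.5426.
\bibitem{BMQ} M. Behrens, M. Mahowald and J. D. Quigley, \emph{The 2-primary Hurewicz image of tmf}, arXiv:2011.08956.
\bibitem{BR} R. R. Bruner and J. Rognes, \emph{The Adams spectral sequence for topological modular forms}, Math. Surveys Monogr. 253, AMS, 2021.
\bibitem{BHS} R. Burklund, J. Hahn and A. Senger, \emph{On the boundaries of highly connected, almost closed manifolds}, arXiv:1910.14116. Numbering as cited in \cite{Chang}.
\bibitem{Chang} K. Chang, \emph{A $v_1$-banded vanishing line for the mod 2 Moore spectrum}, arXiv:2009.02834.
\bibitem{DM} D. M. Davis and M. Mahowald, \emph{$v_1$-periodic Ext over the Steenrod algebra}, Trans. Amer. Math. Soc. 309 (1988).
\bibitem{HPS} M. J. Hopkins, J. H. Palmieri and J. H. Smith, \emph{Vanishing lines in generalized Adams spectral sequences are generic}, Geom. Topol. 3 (1999).
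\bibitem{Kra} D. Kraines, \emph{On excess in the Milnor basis}, Bull. London Math. Soc. 3 (1971).
\bibitem{Mah70} M. Mahowald, \emph{The order of the image of the $J$-homomorphism}, Bull. Amer. Math. Soc. 76 (1970).
\bibitem{Mah81} M. Mahowald, \emph{bo-resolutions}, Pacific J. Math. 92 (1981); addendum, ibid. 111 (1984).
\bibitem{MRS} M. Mahowald, D. Ravenel and P. Shick, \emph{The triple loop space approach to the telescope conjecture}, Contemp. Math. 271 (2001).
\bibitem{Pal} J. H. Palmieri, \emph{Quillen stratification for the Steenrod algebra}, Ann. of Math. 149 (1999), 421--449.
\bibitem{Pan} L. Panchev, \emph{On the $v_1$-periodicity of the Moore space}, Ph.D. thesis, MIT.
\bibitem{Pst} P. Pstr\k{a}gowski, \emph{Synthetic spectra and the cellular motivic category}, Invent. Math. 232 (2023).
\bibitem{Rav} D. C. Ravenel, \emph{Complex cobordism and stable homotopy groups of spheres}, 2nd ed., AMS Chelsea, 2004.
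\end{thebibliography}

\end{document}
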